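\documentclass[letterpaper,11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\bp}{\langle A\rangle}
\newcommand{\si}{\ensuremath{\mathcal{S}}}
\newcommand{\ID}{\mathbf{ID}}
\newcommand{\HR}{\mathcal{H}^{\R}_n}
\newcommand{\Gc}{\mathcal{G}^{c}_n}
\newcommand{\G}{\mathcal{G}_n}
\newcommand{\ve}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\begin{center}
{\Large\bf Hyperbolic Unfoldings as Graphs in Hyperbolic Space}
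\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent\textbf{Abstract:} Lohkamp proved that the regular part $H\setminus\Sigma$ of an area minimizing, or almost minimizing, hypersurface is conformal to a complete Gromov hyperbolic space of bounded geometry whose Gromov boundary is the singular set. We give a short proof of this theorem in its full generality. The deformed metric is $\delta^{-2}g_H$ for a Lipschitz function $\delta$ vanishing on $\Sigma$, and we show that $x\mapsto(x,\delta(x))$ is a bi-Lipschitz embedding of it into the upper half-space model of real hyperbolic space. Completeness, hyperbolicity and the boundary are then inherited from the half-space.

\tableofcontents

\section{Introduction}

Let $H^n\subset M^{n+1}$ be an area minimizing hypersurface with singular set $\Sigma$. The manifold $H\setminus\Sigma$ is incomplete, and its second fundamental form $A$ is unbounded near each point of $\Sigma$. In \cite{L1} Lohkamp removed both defects by one conformal change. He replaced $|A|$ by a better behaved majorant $\bp$, an \emph{\si-transform}, and proved that $\bp^2g_H$ is complete and Gromov hyperbolic, has bounded geometry, and has $\Sigma$ as its boundary at infinity. This \emph{hyperbolic unfolding} is the basis of the potential theory in \cite{L4}, \cite{KL}.

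The only proof we know of is that of \cite{L1}, which goes back to \cite{L2}, \cite{L3}. It first constructs so-called \si-uniform curves. It then adapts the theory of Gehring--Osgood \cite{GO} and Bonk--Heinonen--Koskela \cite{BHK}: geodesics of the new metric are shown to be \si-uniform, triangles are shown to be thin, and geodesic rays are matched with singular points. The purpose of this paper is to give a simpler proof.\medskip

\noindent\textbf{The unfolding as a graph.}\, Place $H$ in some $\R^N$ and put $\delta=1/\bp$. We look at the graph of $\delta$ in the hyperbolic space
\[
\Hy^{N+1}=\big(\R^N\times(0,\infty),\ t^{-2}(dx^2+dt^2)\big).
\]
Its induced metric $\delta^{-2}(g_H+d\delta^2)$ is comparable to $\bp^2g_H$, and it meets the ideal boundary $\{t=0\}$ precisely in $\Sigma$.\medskip

\noindent$\bullet$\, One integration along an \si-uniform curve shows that distances within the graph are comparable to distances in $\Hy^{N+1}$. This replaces the whole analysis of geodesics, triangles and rays. It also covers the quasi-hyperbolic metric, for which \cite{L1} invokes \cite{BHK}.\medskip

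\noindent$\bullet$\, For the \si-uniform curves we keep Lohkamp's plan of finding short curves by compactness and concatenating them over dyadic scales, but we carry it out with a single blow-up lemma. We need neither volume estimates for the sublevel sets of $\delta$, nor a non-extinction lemma, nor an isoperimetric inequality in curved ambient spaces. For compact $H$ the connectedness of $H\setminus\Sigma$ is a by-product, and almost minimizers require no separate discussion.\medskip

No result of \cite{L1} is used. We quote the classical compactness and regularity theory, the Euclidean inequality of Bombieri and Giusti, and the stability of quasi-geodesics. All three are also inputs of \cite{L1}. Nash's embedding theorem serves to simplify the notation, and Whitney's regularized distance supplies the smoothing.\medskip

\noindent\textbf{Related ideas.}\, The use of a boundary distance as a height coordinate is familiar from the hyperbolic cones of Bonk and Schramm \cite{BS} and from the work of Balogh and Bonk \cite{BB} on the Kobayashi metric. Up to a bounded error, the distance that $\Hy^{N+1}$ induces on our graph is Ibragimov's metric \cite{I}, with $\delta$ in place of the boundary distance as in \cite{Mo}. For the comparison of such metrics with the quasi-hyperbolic metric of a uniform space see \cite{GO}, \cite{BuH} and, recently, \cite{Z}. Ibragimov's metric need not be geodesic, whereas $\Hy^{N+1}$ is, and this is what lets us transfer hyperbolicity directly. The two parts of our blow-up lemma are analogues of the corkscrew and Harnack chain conditions of Jerison and Kenig \cite{JK}.

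\subsection{Basic Notations}

Let $n\ge2$. The boundary of an open set $E$ in a Riemannian manifold $M^{n+1}$ is \emph{almost minimizing} if, for some $K,\alpha>0$, the perimeter satisfies $P(E,B_\rho)\le P(E',B_\rho)+K\rho^{n+2\alpha}$ for all small balls $B_\rho$ and all $E'$ with $E\triangle E'\Subset B_\rho$. As usual, $\p E$ is normalized to be the support of the perimeter measure. We work with the classes of \cite{L1} and identify currents with their supports.
\begin{description}
\item[$\HR$:] non-empty area minimizing boundaries $H=\p E$ in $\R^{n+1}$.
\item[$\Gc$:] compact connected $H\subset M^{n+1}$ which are almost minimizing boundaries near each of their points. This includes the class $\mathcal H^c_n$ of compact connected area minimizers without boundary.
\item[$\G$:] $\G:=\Gc\cup\HR$. Similarly, $\mathcal H_n:=\mathcal H^c_n\cup\HR$.
\end{description}
We write $X=H\setminus\Sigma$ for the regular part, and $X_i$, $X_\infty$ for those of $H_i$, $H_\infty$. Since the statements involve $A$ and smooth metrics, $X$ is understood to be smooth. For area minimizers this is automatic.

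For $H\in\Gc$ we fix an isometric embedding of a neighborhood of $H$ in $M$ into some $\R^N$. For $H\in\HR$ we take $N=n+1$. Thus $H$ is always a closed subset of $\R^N$. We denote the Euclidean distance by $|x-y|$, the length of a curve by $l(\gamma)$, and the infimum of the lengths of curves in $H$ from $x$ to $y$ by $d_{g_H}(x,y)$. Note that $|x-y|\le d_{g_H}(x,y)$.

\subsection{Main definitions and results}

\noindent\textbf{\si-transforms.}\, We begin with Lohkamp's axioms.

\begin{definition}[\si-transforms]
An \textbf{\si-transform} assigns to each $H\in\G$ a function $\bp=\bp_H$ on $H\setminus\Sigma$, subject to the following conditions.
\begin{description}
\item[(S1)] $\bp_H\equiv0$ for totally geodesic $H$.
\item[(S2)] For all other $H$ we have $\bp>0$, $\bp\ge|A|$, and $\bp(x)\to\infty$ as $x$ tends to a point of $\Sigma$. Moreover, $\bp_{\lambda\cdot H}=\lambda^{-1}\bp_H$ for $\lambda>0$.
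\item[(S3)] For these $H$ the \textbf{\si-distance} $\delta:=1/\bp$ is $L$-Lipschitz with respect to $d_{g_H}$, where $L$ is independent of $H$.
\item[(S4)] If $H_i\to H_\infty$ is a convergent sequence in $\mathcal H_n$, or a convergent sequence of blow-ups of some $H\in\G$, then $\bp_{H_i}\to\bp_{H_\infty}$ in the sense of Section~\ref{nat}.
\end{description}
\end{definition}

We fix an arbitrary \si-transform; for examples see \cite[Section 2.2]{L1}. From now on $H\in\G$ is \emph{not totally geodesic}, although its blow-up limits may be. We put $\delta=0$ on $\Sigma$. By (S2) and (S3) this makes $\delta$ continuous on $H$.\medskip

\noindent\textbf{Constants.}\, For $H\in\Gc$ constants may depend on $H$. \emph{For $H\in\HR$ all constants in the statements below depend only on $n$ and the chosen \si-transform.}\medskip

\noindent\textbf{\si-uniformity.}\, A point $z$ on a curve cuts it into two subcurves. Let $l_{min}(z)$ be the length of the shorter one. In Section~\ref{siu} we prove the following form of \cite[Theorem 1.8]{L1}.

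\begin{theorem}[\si-uniformity]\label{uni}
There is a $c\ge1$ such that any two points $x\ne y$ of $H$ are joined by a curve $\gamma$ which lies in $X$, except possibly for its endpoints, and satisfies
\[
l(\gamma)\le c\,|x-y|\qquad\text{and}\qquad l_{min}(z)\le c\,\delta(z)\quad\text{for all }z\in\gamma.
\]
In particular, $X$ and $H$ are rectifiably connected and $d_{g_H}(x,y)\le c\,|x-y|$.
\end{theorem}

\noindent\textbf{Hyperbolic geometry on $H\setminus\Sigma$.}\, A positive continuous function $w$ on $X$ defines the length metric
\[
\varrho_w(x,y):=\inf\Big\{\int_\gamma\frac{ds}{w}\ \Big|\ \gamma\subset X\text{ a rectifiable curve from $x$ to $y$}\Big\}.
\]
Three choices of $w$ concern us.
\begin{itemize}
\item $w=\delta$ gives the \textbf{\si-metric} $d_{\bp}$.
\item $w=\delta^*$ gives its \textbf{Whitney smoothing} $d_{\bp^*}$. Here $\delta^*$ may be any smooth function with $c_1\delta\le\delta^*\le c_2\delta$ for constants $c_1,c_2>0$, such as that of \cite[Appendix B]{L1} or that of Appendix~\ref{whi} below.
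\item $w=\dist_{g_H}(\cdot,\Sigma)$ gives the \textbf{quasi-hyperbolic metric} $k_X$, provided that $\Sigma\neq\emptyset$.
\end{itemize}
The main result of \cite{L1}, Theorems 1.11 and 1.13 there, consists of the next two statements.

\begin{theorem}[Conformal hyperbolic unfoldings]\label{unf}
For every non-totally geodesic $H\in\G$ the following holds.
\begin{enumerate}
\item $(X,d_{\bp})$ and $(X,d_{\bp^*})$ are complete, geodesic and Gromov hyperbolic. So is $(X,k_X)$ if $\Sigma\ne\emptyset$.
\item $(X,d_{\bp})$ and $(X,d_{\bp^*})$ have bounded geometry: there are $\rho>0$ and $\ell\ge1$ such that each ball of radius $\rho$ is $\ell$-bi-Lipschitz to an open subset of $\R^n$.
\item $d_{\bp}$ is natural: if $H_i\to H$ as in \textup{(S4)}, then $d_{\bp_{H_i}}\to d_{\bp_H}$ uniformly on compact subsets of $X\times X$.
\end{enumerate}
\end{theorem}

For $H\in\HR$ let $\widehat H=H\cup\{\infty\}$ be the one-point compactification and $\widehat\Sigma=\Sigma\cup\{\infty\}$. For $H\in\Gc$ let $\widehat H=H$ and $\widehat\Sigma=\Sigma$.

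\begin{theorem}[Gromov boundary]\label{bdy}
For each metric in Theorem~\ref{unf}\textup{(i)}, the identity of $X$ extends to a homeomorphism from the Gromov compactification $\overline X_G$ onto $\widehat H$. In particular, $\p_GX$ is homeomorphic to $\widehat\Sigma$.
\end{theorem}

Parts (ii) and (iii) of Theorem~\ref{unf} are elementary. In Section~\ref{hu} we derive everything else from the following statement.

\begin{theorem}[Unfoldings as graphs]\label{gra}
The map $x\mapsto(x,\delta(x))$ is a bi-Lipschitz embedding of $(X,d_{\bp})$, and of $(X,d_{\bp^*})$, onto a closed subset of $\Hy^{N+1}$. For $\Sigma\ne\emptyset$ the same is true of $x\mapsto(x,\dist_{g_H}(x,\Sigma))$ and $(X,k_X)$.
\end{theorem}

\subsection{Naturality}\label{nat}

As in \cite[Section 1.3]{L1}, $H_i\to H_\infty$ means that the pointed ambient manifolds converge on compact sets and the hypersurfaces converge locally in flat norm. Over any open $U\Subset X_\infty$ a portion of $X_i$ is then a normal graph for large $i$. The graph parametrizations
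\[
\ID_i:U\to X_i
\]
are open embeddings and tend to the inclusion in $C^1$. Functions and distances are compared through these maps. Thus (S4) says that $\bp_{H_i}\circ\ID_i\to\bp_{H_\infty}$ uniformly on $U$. (The H\"older convergence required in \cite{L1} will not be needed.)

By a \textbf{blow-up sequence} we mean a sequence $H_i=r_i^{-1}\cdot(H_i'-p_i)$, with arbitrary base points $p_i\in H_i'$, of one of two kinds:
\begin{itemize}
\item $H_i'\in\HR$ and $r_i>0$ are arbitrary, or
\item $H_i'=H\in\Gc$ is fixed and $r_i\to0$.
\end{itemize}
Every blow-up sequence subconverges to some $H_\infty\in\HR$, see Proposition~\ref{cpt}, and (S4) applies to both kinds.

\section{\texorpdfstring{\si}{S}-transforms and \texorpdfstring{\si}{S}-uniformity}\label{siu}

This section proves Theorem~\ref{uni}. We need one global fact about blow-up limits and one local fact about $H$.

\subsection{Connectedness of Euclidean minimizers}

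The global fact is a well-known consequence of \cite{BG}. We include the deduction.

\begin{proposition}[Connectedness]\label{con}
The regular part of every hypersurface in $\HR$ is connected.
\end{proposition}

\begin{proof}
Let $0\in H\in\HR$ and suppose that $X$ is the disjoint union of non-empty open sets $V_0$ and $V_1$. Choose $R$ so that both meet $B_{\beta R}(0)$, with $\beta$ as in Proposition~\ref{bg}. Given $\eta>0$, Proposition~\ref{reg} lets us cover $\Sigma\cap\overline B_R(0)$ by finitely many open balls $B_{\rho_j}(q_j)$ with $\rho_j<1$ and $\sum\rho_j^{n-1}<\eta$. Let $\chi=\prod\chi_j$, where the smooth cut-off $\chi_j$ is $0$ on $B_{\rho_j}(q_j)$, is $1$ outside $B_{2\rho_j}(q_j)$, and has $|\nabla\chi_j|\le2/\rho_j$.

The parts of $V_0$ and $V_1$ in $\overline B_R(0)\setminus\bigcup B_{\rho_j}(q_j)$ are disjoint compact sets. Take a smooth $\theta:\R^{n+1}\to[0,1]$ which is $0$ near the first and $1$ near the second, and put $f=\chi\theta$. By the area bound in Proposition~\ref{reg},
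\[
\int_{H\cap B_R(0)}|\nabla f|\le\int_H|\nabla\chi|=O(\eta),
\]
and on $H\cap B_R(0)$ the function $f$ agrees with the characteristic function of $V_1$ outside a set of area $O(\eta)$. As $\eta\to0$, the right hand side of \eqref{poi} tends to zero while the left hand side does not. This is a contradiction.
\end{proof}

\subsection{Charts of size \texorpdfstring{$\delta$}{delta}}

The local fact is the usual description of a submanifold of bounded curvature as a graph.

\begin{lemma}[Charts]\label{cha}
There is a $\kappa>0$ such that every $x\in X$ admits an open embedding $\phi_x:B_{\kappa\delta(x)}(0)\subset\R^n\to X$ with $\phi_x(0)=x$ and
\[
|u-v|\le|\phi_x(u)-\phi_x(v)|\le2|u-v|,\qquad \delta(x)/2\le\delta\circ\phi_x\le2\delta(x).
\]
\end{lemma}

\begin{proof}
On the intrinsic ball in $X$ of radius $\delta(x)/(2L)$ around $x$, (S3) gives $\delta(x)/2\le\delta\le2\delta(x)$. Hence this ball has compact closure in $X$. By (S2), the second fundamental form of $X\subset\R^N$ is at most $a/\delta(x)$ on it. Here $a=2$ for $H\in\HR$, and $a=2+\max_H\delta\cdot\max_H|A_{M\subset\R^N}|$ for $H\in\Gc$.

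Put $\kappa=1/(4L+4a)$. Parallel transport along a curve from $x$ of length at most $2\kappa\delta(x)$ changes a unit vector by at most $1/2$ in $\R^N$. So the orthogonal projection $\pi$ to the affine tangent plane at $x$, which we identify with $\R^n$, satisfies $|d\pi(\xi)|\ge|\xi|/2$ on the intrinsic ball of radius $2\kappa\delta(x)$. Consequently every radial segment of $B_{\kappa\delta(x)}(0)$ lifts to a curve from $x$ in that ball. The lifts define a local inverse $\phi_x$ of $\pi$ with $|d\phi_x|\le2$. The lower bound holds because $\pi$ is $1$-Lipschitz.
\end{proof}

\subsection{From connectedness to \texorpdfstring{\si}{S}-uniform curves}

\noindent\textbf{Step 1 (Curves at one scale)}

\begin{lemma}[Blow-up lemma]\label{key}
There are $\ve>0$, $C\ge1$ and $r_0>0$, with $r_0=\infty$ for $H\in\HR$, such that for every finite $r\in(0,r_0]$ the following holds.
\begin{enumerate}
\item For each $p\in H$ there is an $x\in X$ with $|x-p|\le r$ and $\delta(x)\ge2\ve r$.
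\item Any $x,y\in X$ with $|x-y|\le3r$ and $\delta(x),\delta(y)\ge\ve r$ are joined by an \textbf{$r$-link}, that is, a curve in $X$ of length at most $Cr$ along which $\delta\ge r/C$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (i), and then (ii) for the resulting $\ve$, by contradiction. In the compact case we take the $i$-th counterexample at a scale $r_i\le1/i$. In the Euclidean case it may lie on any hypersurface in $\HR$ and have any scale. Move $p$, respectively $x$, to the origin and rescale so that $r=1$. This yields a blow-up sequence $H_i$, and we may assume that it converges to some $H_\infty\ni0$ as in Proposition~\ref{cpt}. The function $\bp_{H_\infty}$ is continuous, whether or not $H_\infty$ is totally geodesic. So (S4) gives
\begin{equation}\label{low}
\liminf_{i\to\infty}\ \inf_{\ID_i(U)}\delta>0\qquad\text{for every open }U\Subset X_\infty.
\end{equation}

(i) Here the counterexamples satisfy $\delta<1/i$ on $X_i\cap B_1(0)$. But $X_\infty$ is dense in $H_\infty$, so it contains a point $z$ with $|z|<1$. The points $\ID_i(z)$ contradict \eqref{low}.

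(ii) Here we have $x_i=0$ and $y_i\in X_i$ with $|y_i|\le3$ and $\delta(x_i),\delta(y_i)\ge\ve$, and no curve of length at most $i$ joins them within $\{\delta\ge1/i\}$. By the Arzel\`a--Ascoli theorem we may assume that the charts $\phi_{x_i}$ converge uniformly on $B_{\kappa\ve}(0)$ to a bi-Lipschitz map into $H_\infty$. Its image has dimension $n$ and therefore does not lie in the singular set. So there is a $u\in B_{\kappa\ve}(0)$ for which $x_i':=\phi_{x_i}(u)$ converges to a \emph{regular} point $x'\in X_\infty$. In the same way we find $y_i':=\phi_{y_i}(v)\to y'\in X_\infty$. Within the charts, $x_i$ is joined to $x_i'$, and $y_i$ to $y_i'$, by curves of length at most $2\kappa\ve$ in $\{\delta\ge\ve/2\}$.

By Proposition~\ref{con}, some connected open $U\Subset X_\infty$ contains $x'$ and $y'$. By Proposition~\ref{cpt}, $x_i'=\ID_i(a_i)$ and $y_i'=\ID_i(b_i)$ for large $i$, where $a_i\to x'$ and $b_i\to y'$. Join $a_i$ to $b_i$ in $U$ by curves of bounded length and apply $\ID_i$. Altogether we have joined $x_i$ to $y_i$ by curves of bounded length on which, by \eqref{low}, $\delta$ has a positive lower bound independent of $i$. This is a contradiction.
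\end{proof}

\noindent\textbf{Step 2 (Proof of Theorem~\ref{uni} for $|x-y|\le r_0$)}\smallskip

\noindent Put $r=|x-y|$ and $s_k=2^{-k}r$ for $k\ge0$. Lemma~\ref{key}(i) provides points $x_k,y_k\in X$ with
\[
|x_k-x|,\ |y_k-y|\le s_k\qquad\text{and}\qquad\delta(x_k),\ \delta(y_k)\ge2\ve s_k.
\]
By Lemma~\ref{key}(ii) there are $s_k$-links from $x_{k+1}$ to $x_k$ and from $y_k$ to $y_{k+1}$, and there is an $r$-link from $x_0$ to $y_0$. Concatenate them in the order $\dots,x_1,x_0,y_0,y_1,\dots$ and add the limit points $x$ and $y$. The resulting curve has length at most $5Cr$. On the two $s_k$-links we have $l_{min}\le\sum_{j\ge k}Cs_j=2Cs_k\le2C^2\delta$. On the middle link we have $l_{min}\le3Cr\le3C^2\delta$. Thus $c=5C^2$ works. This settles the case $H\in\HR$.\medskip

\noindent\textbf{Step 3 (Distant points on compact hypersurfaces)}\smallskip

\noindent Let $H\in\Gc$. By Step 2, distinct components of $X$ are at least $r_0$ apart. Hence the closure of a component is open and closed in $H=\overline X$. Since $H$ is connected, so is $X$.

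Cover the compact set $\{\delta\ge\ve r_0\}\subset X$ by finitely many relatively compact coordinate balls, and connect their centers by fixed curves in $X$. This shows that, after enlarging $C$, \emph{any} two points of this set are joined by an $r_0$-link. For $|x-y|>r_0$ we can therefore repeat Step 2 with $r=r_0$. This completes the proof of Theorem~\ref{uni}.\qed

\section{Hyperbolic Unfoldings}\label{hu}

\subsection{Quasi-Hyperbolic and \texorpdfstring{\si}{S}-Metrics}

We treat all three metrics at once. The logarithmic bound for $\varrho_w$ in the next proof is the standard one for uniform curves, cf.\ \cite{GO}, \cite[Lemma 2.13]{BHK} and \cite[Section 3.2]{L1}.

\begin{proposition}[Graphs are undistorted]\label{emb}
Let $w:H\to[0,\infty)$ be $\Lambda$-Lipschitz for the Euclidean distance, with $w=0$ on $\Sigma$ and $w\ge\delta/\Lambda$. Then $F(x):=(x,w(x))$ maps $X$ onto a closed subset of $\Hy^{N+1}$, and with $K=1+c\Lambda(1+\Lambda)$ we have
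\[
(1+\Lambda)^{-1}\,d_{\Hy}(F(x),F(y))\le\varrho_w(x,y)\le2cK\,d_{\Hy}(F(x),F(y)).
\]
\end{proposition}

\begin{proof}
The graph of $w$ over $H$ is closed in $\R^{N+1}$, and $F(X)$ is its intersection with $\{t>0\}$. So $F(X)$ is closed in $\Hy^{N+1}$. If $\gamma\subset X$ has unit speed, then $F\circ\gamma$ has Euclidean speed at most $1+\Lambda$ and height $w\circ\gamma$. This gives the first inequality.

For the second, assume that $m:=w(x)\le w(y)$, and let $\gamma$ be the curve of Theorem~\ref{uni}. At a point $z\in\gamma$ with $l_{min}(z)=s$ we have $m\le w(z)+\Lambda s$ and $s\le c\Lambda\,w(z)$. Hence $m+s\le Kw(z)$, and
\[
\varrho_w(x,y)\le2K\int_0^{l(\gamma)/2}\frac{ds}{m+s}\le2K\log\Big(1+\frac{c\,|x-y|}{m}\Big)\le2cK\log\Big(1+\frac{|x-y|}{m}\Big).
\]
On the other hand, any curve in $\Hy^{N+1}$ from $F(x)$ to $F(y)$ has Euclidean length at least $|x-y|$, and after Euclidean length $s$ its height is at most $m+s$. Therefore
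\[
d_{\Hy}(F(x),F(y))\ge\int_0^{|x-y|}\frac{ds}{m+s}=\log\Big(1+\frac{|x-y|}{m}\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gra}]
By (S3) and Theorem~\ref{uni}, $\delta$ is $Lc$-Lipschitz for the Euclidean distance on $X$, and by continuity on $H$. So Proposition~\ref{emb} applies to $w=\delta$. This also covers $d_{\bp^*}$, which is bi-Lipschitz equivalent to $d_{\bp}$.

For $\Sigma\ne\emptyset$ the function $w=\dist_{g_H}(\cdot,\Sigma)$ is $c$-Lipschitz by Theorem~\ref{uni}. For all $p\in\Sigma$ we have $\delta(x)\le Lc\,|x-p|\le Lc\,d_{g_H}(x,p)$. Thus $w\ge\delta/(Lc)$, and Proposition~\ref{emb} applies again.
\end{proof}

In particular, closed balls are compact in each of the three metrics. As these are length metrics, they are \emph{complete and geodesic} by the Hopf--Rinow theorem \cite[I.3.7]{BH}.

\begin{proof}[Proof of Theorem~\ref{unf}\textup{(ii)}]
It suffices to treat $d_{\bp}$. For $x\in X$ define $\Phi(u):=\phi_x(\delta(x)u)$ on $B_\kappa(0)$. By Lemma~\ref{cha}, the $d_{\bp}$-length of $\Phi\circ\sigma$ lies between $l(\sigma)/2$ and $4\,l(\sigma)$ for every curve $\sigma$. Let $u,v\in B_{\kappa/2}(0)$. A curve from $\Phi(u)$ to $\Phi(v)$ which leaves the image of $\Phi$ crosses the image of $B_\kappa(0)\setminus B_{\kappa/2}(0)$ twice, so its $d_{\bp}$-length is at least $\kappa/2\ge|u-v|/2$. Hence $\Phi$ is $4$-bi-Lipschitz on $B_{\kappa/2}(0)$. By the same length bound, $\Phi(B_{\kappa/2}(0))$ contains the open $d_{\bp}$-ball of radius $\kappa/4$ around $x$.
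\end{proof}

\begin{proof}[Proof of Theorem~\ref{unf}\textup{(iii)}]
Write $d$ and $d_i$ for the \si-metrics of $H$ and $H_i$. Let $Q\subset X$ be compact, of $d$-diameter less than $R$, and let $U\Subset X$ be its open $2R$-neighborhood. By (S4), the maps $\ID_i:U\to X_i$ change \si-lengths by factors between $1/\lambda_i$ and $\lambda_i$, where $\lambda_i\to1$.

Let $x,y\in Q$. A $d$-geodesic between them stays in $U$, so $d_i(\ID_i(x),\ID_i(y))\le\lambda_i\,d(x,y)$. Conversely, a curve in $X_i$ from $\ID_i(x)$ to $\ID_i(y)$ can be pulled back to $U$ either entirely, or until the pull-back reaches distance $R$ from $x$. In both cases its \si-length is at least $d(x,y)/\lambda_i$.
\end{proof}

\subsection{Gromov hyperbolicity of \texorpdfstring{$H\setminus\Sigma$}{the regular part}}

A geodesic space $Y$ is \textbf{Gromov hyperbolic}, with constant $\Delta$, if each side of every geodesic triangle lies in the $\Delta$-neighborhood of the other two. Suppose that $Y$ is also proper, that is, closed balls are compact. Its \textbf{Gromov boundary} $\p_GY$ is the set of geodesic rays modulo finite Hausdorff distance. The union $\overline Y_G=Y\cup\p_GY$, topologized by locally uniform convergence of segments and rays from a base point, is compact and metrizable and contains $Y$ as a dense open subset \cite[III.H.3]{BH}. For the half-space it is the one-point compactification
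\[
\overline{\Hy}{}^{N+1}=\big(\R^N\times[0,\infty)\big)\cup\{\infty\}.
\]
We use the stability of quasi-geodesics, with its two textbook corollaries, in the following special case \cite[III.H.1.7, 1.9 and 3.9]{BH}.

\begin{proposition}[Stability of quasi-geodesics]\label{mor}
Let $Y$ be a proper geodesic space and $F:Y\to\Hy^{N+1}$ a $\lambda$-bi-Lipschitz embedding.
\begin{enumerate}
\item The image of a geodesic segment $[y,y']$ has Hausdorff distance at most $R(\lambda)$ from the segment $[F(y),F(y')]$.
\item $Y$ is Gromov hyperbolic, with a constant depending only on $\lambda$.
\item Assigning to a ray $\sigma$ the endpoint of $F\circ\sigma$ defines a topological embedding $\p_GY\to\p_G\Hy^{N+1}$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{unf}\textup{(i)}]
We have seen that the three spaces are proper, complete and geodesic. They are Gromov hyperbolic by Theorem~\ref{gra} and Proposition~\ref{mor}(ii).
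\end{proof}

\begin{remark}
For $H\in\HR$, the constants $\kappa$, $\ve$ and $C$ of Section~\ref{siu} were obtained for the whole class at once, and so are $c_1$ and $c_2$ in Appendix~\ref{whi}. All other constants are functions of these and of $L$. So the hyperbolicity and bounded geometry constants are independent of $H$, as claimed.
\end{remark}

\subsection{\texorpdfstring{$\Sigma$}{The singular set} as a Gromov Boundary}

\begin{proof}[Proof of Theorem~\ref{bdy}]
Let $F(x)=(x,w(x))$ be the embedding of Theorem~\ref{gra}. Proposition~\ref{mor}(iii) extends it to an injection $\overline F:\overline X_G\to\overline{\Hy}{}^{N+1}$ whose restrictions to $X$ and to $\p_GX$ are continuous. To see that $\overline F$ is continuous, let $x_i\in X$ converge to $\xi\in\p_GX$ and fix $o\in X$. Any subsequence has a further one along which the segments $[o,x_i]$ converge to a ray $\sigma$ representing $\xi$, and the segments $[F(o),F(x_i)]$ converge to a ray $\sigma'$. By Proposition~\ref{mor}(i), $F\circ\sigma$ stays within bounded distance of $\sigma'$. Hence $F(x_i)\to\overline F(\xi)$.

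Since $\overline X_G$ is compact, $\overline F$ is a homeomorphism onto the closure of $F(X)$. Now $w$ is continuous on $H$ and $X$ is dense in $H$. So this closure is the graph of $w$ over all of $H$, together with $\infty$ when $H$ is unbounded, that is, when $H\in\HR$. The projection $(x,t)\mapsto x$, $\infty\mapsto\infty$, maps it homeomorphically onto $\widehat H$. The composition $\overline X_G\to\widehat H$ is the identity on $X$.
\end{proof}

\appendix

\section{Oriented Boundaries}

Here we state the facts from geometric measure theory used above.\medskip

\noindent\textbf{I.\ Regularity and compactness.}\, For area minimizers see \cite{Gi} or \cite[Part III]{Ma}. For almost minimizers see \cite{T1}, \cite{T2}, and \cite{Bo}, \cite{Sm} for the variable coefficients that arise in a Riemannian manifold.

\begin{proposition}[Partial regularity]\label{reg}
For any $H\in\G$, the set $\Sigma$ is closed and has Hausdorff dimension at most $n-7$, and $H\setminus\Sigma$ is dense in $H$. Any $H\in\HR$ is unbounded and satisfies $\Vol_n(H\cap B_\rho)\le k_n\rho^n$ for all balls $B_\rho\subset\R^{n+1}$.
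\end{proposition}

\begin{proposition}[Compactness]\label{cpt}
Every blow-up sequence has a subsequence $H_i$ which converges to some $H_\infty\in\HR$, lying in an $(n+1)$-dimensional subspace of $\R^N$, with $0\in H_\infty$. If points $z_i\in H_i$ converge to $z$, then $z\in H_\infty$. If $z$ is regular, then in a fixed neighborhood of $z$ in $\R^N$ the set $H_i$ is, for large $i$, a single regular graph over $H_\infty$, and these graphs converge to $H_\infty$ in $C^1$. In particular, $z_i=\ID_i(a_i)$ with $a_i\to z$.
\end{proposition}

\noindent\textbf{II.\ The Bombieri--Giusti inequality.}\, The following is \cite[Theorem 3]{BG}. See \cite[Section 5]{J} for an account of it and of its origin in work of Almgren and De Giorgi.

\begin{proposition}[Poincar\'e inequality]\label{bg}
There are $\beta\in(0,1)$ and $k>0$, depending only on $n$, such that for all $H\in\HR$ with $0\in H$, all $R>0$ and all $f\in C^1(\R^{n+1})$,
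\begin{equation}\label{poi}
\min_{t\in\R}\Big(\int_{H\cap B_{\beta R}(0)}|f-t|^{\frac n{n-1}}\Big)^{\frac{n-1}n}\le k\int_{H\cap B_R(0)}|\nabla f|.
\end{equation}
\end{proposition}

\section{\texorpdfstring{\si}{S}-Whitney smoothings}\label{whi}

The graph of $\delta$ also yields a smoothing, without any covering argument on $H$. For a closed set $\Gamma\subset\R^m$, Whitney's regularized distance is a smooth function $D_\Gamma$ on $\R^m\setminus\Gamma$ which is comparable to $\dist(\cdot,\Gamma)$ and satisfies $|\p^\nu D_\Gamma|\le b_\nu\dist(\cdot,\Gamma)^{1-|\nu|}$ for all multi-indices $\nu$. The constants are independent of $\Gamma$, see \cite[Chapter VI, Theorem 2]{St}.

\begin{proposition}[Smoothing]
There is a smooth function $\delta^*$ on a neighborhood of $X$ in $\R^N$ which satisfies $c_1\delta\le\delta^*\le c_2\delta$ and $|\p^\nu\delta^*|\le c_3(\nu)\,\delta^{1-|\nu|}$ on $X$.
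\end{proposition}

\begin{proof}
Let $\Gamma\subset\R^{N+1}$ be the graph of $\delta$ over $H$. For $x,y\in H$, (S3) and Theorem~\ref{uni} give
\[
\delta(x)\le Lc\,|x-y|+\delta(y)\le(1+Lc)\,\big|(x,0)-(y,\delta(y))\big|.
\]
Hence $\delta(x)/(1+Lc)\le\dist((x,0),\Gamma)\le\delta(x)$, and we can take $\delta^*(x):=D_\Gamma(x,0)$.
\end{proof}

\end{document}
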